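\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tO}{\tilde O}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}

\title{Approximate Counting of Triangles and Hypercliques\\ Past the Sampling Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sampling estimates the number $T$ of triangles in a graph with $m$ edges in time $\tO(m^{3/2}/T)$, which is optimal for $T\ge\sqrt m$. For $T=m^{1/2-\delta}$ it takes time $m^{1+\delta}$, although $m$ queries reveal the whole graph. T\v{e}tek's combination of sampling and matrix multiplication can lower this to $m^{1+2\delta/3}$. Must the exponent grow linearly with $\delta$? We show that it need not: time $m^{1+O(\delta^2\log^2(1/\delta))}$ suffices. The same holds, at the corresponding threshold, for all cliques and odd cycles.

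The phenomenon extends to hypergraphs. If an $h$-uniform hypergraph with $m$ edges has at least $m^{k/h-1-\delta}$ cliques of size $k>h$, we approximate their number in time $m^{1+O(\delta^{1+c})}$, where $c=2^{-h-1}$. Sampling takes time $m^{1+\delta}$, and $\Omega(m)$ time is necessary, so the exponent is optimal to first order in $\delta$. The main tool is a data structure for thin $h$-wise matrix products. It is built in time polynomially smaller than the number of entries, and it returns any entry in time that is an arbitrarily small power of the inner dimension.
\end{abstract}

\section{Introduction}
The number $T$ of copies of a fixed pattern in a graph or hypergraph with $m$ edges can be approximated by sampling in time $\tO(m+m^{\rho}/T)$, where $\rho$ is the fractional edge cover number of the pattern \cite{AKK,DLT,KHFH}. This is nearly linear as long as $T\ge m^{\rho-1}$. We call $m^{\rho-1}$ the \emph{sampling threshold}. For triangles it is $\sqrt m$.

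T\v{e}tek \cite{Tetek} asked what happens below the threshold, and showed that fast matrix multiplication beats sampling there for triangles. For $T=m^{1/2-\delta}$, the exponent of his running time is $1+\frac{2(\omega-1)}{\omega+1}\delta$. Rectangular matrix multiplication improves the coefficient of $\delta$ \cite{CEV24}, but it stays at least $2/3$ as long as the whole matrix product is written down.

We show that the right coefficient is zero. We prove this for triangles, and also for cliques in hypergraphs of every uniformity, where the counting problem is not an ordinary matrix product.

\paragraph{The setting.} The input is an unordered list of $m$ edges, and we use a word RAM with $O(\log m)$-bit words. Our algorithms have time to read and sort the list.

\paragraph{Time complexity vs.\ query complexity.} Below the threshold, the number of queries needed to count cliques stays at $\Theta(m)$. Any further cost comes from computation alone. Our result says that the exponents of time and of queries, as functions of $\log_m T$, are tangent at the threshold.

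\subsection{Our results}
Let $H$ be an $h$-uniform hypergraph on $k$ vertices, $h\ge2$. Call $H$ \emph{flexible} if for every vertex $v$ there are nonnegative edge weights under which $v$ has weighted degree greater than $1$ and every other vertex has weighted degree exactly $1$.

The clique $K_k^{(h)}$ with $k>h$ is flexible: put weight $1/\binom{k-2}{h-2}$ on each edge through $v$. Odd cycles are flexible: take the two edges at $v$ and a perfect matching of the vertices they leave uncovered. Flexibility is preserved by disjoint unions and by adding edges. For all these patterns $\rho=k/h$.

\begin{theorem}\label{thm:main}
For every flexible $h$-uniform $H$ on $k$ vertices there are constants $c,C>0$ with the following property. Fix $0<\delta\le k/h-1$. Given $\epsilon\in(0,1)$ and an $h$-uniform hypergraph with $m$ edges and at least $m^{k/h-1-\delta}$ copies of $H$, one can compute a $(1\pm\epsilon)$-approximation of the number of copies, with probability at least $2/3$, in time $\tO(m^{1+\gamma})$, where
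\[
\gamma=\min\big\{(1-c)\delta,\; C\delta^{1+2^{-h-1}}\big\}.
\]
If $h=2$ and $\delta\le1/2$, one can also take $\gamma=C\delta^2\log^2(1/\delta)$.
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
 & Triangles & $K_k^{(h)}$ with $h\ge3$\\\hline
This work & $1+O(\delta^2\log^2(1/\delta))$ & $1+O(\delta^{1+2^{-h-1}})$\\
Sampling \cite{ELRS,AKK,DLT,KHFH} & $1+\delta$ & $1+\delta$\\
T\v{e}tek \cite{Tetek}, with $\omega\le9/4$ & $1+10\delta/13$ & \\
The same with rectangular products \cite{CEV24} & $1+2\delta/3$ & \\
Lower bound & $1$ & $1$\\\hline
\end{tabular}
\caption{The exponent of $m$ in the running time when $T$ is a factor $m^\delta$ below the sampling threshold, for small $\delta$.}
\end{table}

The theorem has two limitations. It does not give time $m^{1+o(1)}$ for any fixed $\delta>0$, and we leave open whether that is possible. Also, the constant $C$ is large, so for triangles we improve on the earlier bounds only when $\delta$ is small.

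\subsection{Related work}
\paragraph{Algorithms.} As in \cite{AYZ,Tetek}, we treat vertices of low and high degree separately. Dell, Lapinskas and Meeks \cite{DLM} reduced approximate counting to detection. Censor-Hillel, Even and Vassilevska Williams \cite{CEV25} showed that the detection instances can be made smaller by a factor of about $T$. Lemma~\ref{lem:precision} is a version of their reduction, for which we give a short proof by precision sampling \cite{AKO}. The sampler in Lemma~\ref{lem:light} follows the join samplers of \cite{DLT,KHFH,CIS}.

\paragraph{Lower bounds.} For triangles, $\Omega(\min\{m,m^{3/2}/T\})$ queries are needed even with degree, neighbor and pair queries \cite{ELRS,ER}.

\paragraph{Fast matrix multiplication.} It is now known that $\omega\le9/4$ \cite{OpenAI} and that the dual exponent is at least $1/2$ \cite{Uznanski}. Our proofs use neither bound.

The closest earlier work is that of Alman and Vassilevska Williams \cite{AVW}. They compute a sparse set of entries of a thin matrix product in time polynomially smaller than the size of the product; see also the data structures in \cite{Beyond}. Their algorithm can already be used to lower the coefficient $2/3$ above. We take from them the idea of computing some products in advance and the others on demand. Section~\ref{sec:two} generalizes the identity of Sch\"onhage \cite{Schonhage} on which they build.

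The $h$-wise matrix product was introduced in \cite{LVW}. Rectangular $h$-wise products and their use for hypercliques are treated in \cite{Kwise}. We do not claim the savings for dense hypergraphs in Lemma~\ref{lem:large} as new. What we need, and have not found in the literature, is fast access to single entries of an $h$-wise product that is too large to compute.

\subsection{Technical overview}
\paragraph{Counting.} Copies that use a vertex of low degree are counted by sampling in time $\tO(m)$. This leaves $n=m^{1/h+O(\delta)}$ vertices. By sampling among these, we reduce the problem to exact counting in boxes $B_1\times\dots\times B_k$ of volume $m^{1+O(\delta)}$. The hard boxes have $h$ long sides, which belong to one edge $e$ of the pattern, and otherwise only short sides. For each edge of the input we then need a sum of $s=m^{O(\delta)}$ products, each factor of which ignores some vertex of $e$. Evaluating the sums one by one costs $ms$, and a table of all of them has size $n^h$. Both costs are $m^{1+\Omega(\delta)}$.

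\paragraph{Evaluating the sums.} We first move the $s$ terms of a sum to distinct positions. The change in the sum is recovered from a few small tables. Terms at distinct positions can be computed together, as a product of two sums minus the cross terms; this is Pan's aggregation \cite{Pan}. We choose the positions by exchanging coordinates according to an error-correcting code, as Alon, Moitra and Sudakov \cite{AMS} do to construct induced matchings. In each cross term, two of the factors then ignore a common block of coordinates and can be merged. We conclude by induction on the number of factors.

\subsection{Notation}
The input is $G$, and the pattern $H$ has vertex set $[k]$. A \emph{homomorphism} is a map $[k]\to V(G)$ that sends each edge of $H$ onto an edge of $G$. An \emph{embedding} is an injective homomorphism. From now on $T$ is the number of embeddings, which is a fixed multiple of the number of copies. A \emph{box} is a set $B=B_1\times\dots\times B_k$ with $B_v\subseteq V(G)$, and $|B|$ is its \emph{volume}.

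The notation $\tO$ hides a factor $\mathrm{poly}(\log m,1/\epsilon)$ and constants that depend on $H$, $\delta$ and other fixed parameters. The constants hidden by $O(\cdot)$ in an exponent depend only on $H$. After sorting, we can test whether a set is an edge in time $\tO(1)$. We describe sampling with real numbers; rounding them to $O(\log(m/\epsilon))$ bits changes the failure probabilities by $o(1)$.

\section{Evaluating cylinder sums}
Let $\Omega=\Omega_0\times\Omega_1\times\dots\times\Omega_r$. A \emph{cylinder sum} of \emph{order} $r$ and \emph{length} $D$ is a function
\[
F=\sum_{d=1}^D\ \prod_{a=1}^r A_{a,d},
\]
where $A_{a,d}\colon\Omega\to\Z$ does not depend on the coordinate in $\Omega_a$. Its \emph{side} is $\min_{a\ge1}|\Omega_a|$. For $r=2$ and $|\Omega_0|=1$, this is a matrix product with inner dimension $D$. We assume that $|\Omega|$, $D$ and the absolute values of the factors are at most $m^{O(1)}$, and that any factor can be evaluated in time $\tO(1)$.

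An \emph{$(s,\eta)$-structure} for $F$ is a data structure that is built in time $\tO(|\Omega|/s)$ and then returns any value of $F$ in time $\tO(s^\eta)$. Throughout this section, $r$ and $\eta\in(0,1]$ are fixed and $s$ is a sufficiently large integer.

\subsection{Sums of any order}
Let $p$ be a prime, let $\ell<p$, and let $\K=(\mathbb F_p^2)^t$. For $i\in[t]$ and $\lambda\in[\ell]$, the \emph{$(i,\lambda)$-line} through $\nu\in\K$ consists of the $p$ points obtained by adding a multiple of $(1,\lambda)$ to the $i$-th component of $\nu$. Let $f_d$, for $d\in[\ell]^t$, be functions from $\K$ to an abelian group. A \emph{transversal sum} is an expression
\[
\sum_{\mu\in\K}\gamma_\mu f_{d(\mu)}(\mu),\qquad \gamma_\mu\in\{0,1,-1\},\quad d(\mu)\in[\ell]^t .
\]
It uses at most one function at each point.

\begin{lemma}\label{lem:lines}
We can write $\sum_d f_d=\Phi+\sum_{i\in[t]}\sum_{\lambda\in[\ell]}\Psi_{i,\lambda}$, where
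\begin{enumerate}
\item each value $\Phi(\nu)$ is a transversal sum;
\item $\Psi_{i,\lambda}$ is constant on $(i,\lambda)$-lines, and each of its values is a sum of $\ell^{t-1}$ transversal sums.
\end{enumerate}
The coefficients and indices in these sums are explicit and do not depend on the $f_d$.
\end{lemma}
\begin{proof}
Let $P_{i,\lambda}$ be the operator that replaces the value at $\nu$ by the sum over the $(i,\lambda)$-line through $\nu$. Operators with different $i$ commute. For each $d$, telescoping gives
\[
I=\prod_{i=1}^t(I-P_{i,d_i})+\sum_{i=1}^t P_{i,d_i}\prod_{j<i}(I-P_{j,d_j}).
\]
All these products have entries in $\{0,1,-1\}$. Apply the identity to $f_d$ and sum over $d$. Let $\Phi$ collect the first terms, and let $\Psi_{i,\lambda}$ collect the $i$-th terms of the sum for which $d_i=\lambda$. The second claim follows.

The $(\nu,\mu)$ entry of $\prod_i(I-P_{i,d_i})$ is nonzero only if, for every $i$, the difference $\mu_i-\nu_i$ is a \emph{nonzero} multiple of $(1,d_i)$. For given $\nu$ and $\mu$, this holds for at most one $d$. This proves the first claim.
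\end{proof}

\begin{proposition}\label{prop:any}
Let $e_r=3(2^{r-1}-1)$. There is a number $C_r(\eta)\ge2$ with $C_r(\eta)=O_r(\eta^{-e_r})$ such that every cylinder sum of order $r$, length at most $s$ and side at least $s^{C_r(\eta)}$ has an $(s,\eta)$-structure.
\end{proposition}
\begin{proof}
We use induction on $r$. If $r=1$, then $F$ ignores the coordinate in $\Omega_1$. We tabulate it in time $\tO(s|\Omega|/|\Omega_1|)$, so $C_1=2$ works. Now let $r\ge2$.

\paragraph{Parameters.} Let $t=\lceil2/\eta\rceil$ and $\ell=\lceil s^{1/t}\rceil$. By adding zero terms, we index the terms of $F$ by $[\ell]^t$; note that $\ell^t=O(s)$. Take a prime $p\in[s^4,2s^4]$, and put $\K=(\mathbb F_p^2)^t$ and $K=|\K|$. We will use the induction hypothesis with
\[
s'=s^{20t}\ge K^2,\qquad \eta'=\frac{\eta}{80t},\qquad C'=C_{r-1}(\eta').
\]
Thus $(s')^{\eta'}=s^{\eta/4}$. Put
\[
w=\Big\lfloor\frac{\eta}{40}\log_2 s\Big\rfloor,\qquad q=\big\lceil (s')^{C'/w}\big\rceil,
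\]
and let $M$ be the least multiple of $4w$ that is at least $6\log_2K$. Choose words $c(\nu)\in\{0,1\}^M$, for $\nu\in\K$, at pairwise distance at least $M/4$. A Hamming ball of radius $M/4$ has at most $2^{0.82M}$ points, so the greedy choice succeeds. It takes time $\tO(2^MK)$, which is below $q^{2M}$ and will be negligible.

We have $M=O(t\log s)$ and $\log q=O(tC'/\eta)$, with absolute constants. Hence $Kq^M\le s^{C}$ for some $C=O(\eta^{-3}C')$. We define $C_r(\eta)$ to be this $C$. Since $\eta'=\Omega(\eta^2)$ and $e_r=3+2e_{r-1}$, it has the claimed size.

\paragraph{Changing coordinates.} Cut $\Omega_1$ and $\Omega_2$ into blocks of sizes $Kq^M$ and $q^M$, repeating an element to fill each last block. Move the block numbers into $\Omega_0$. This multiplies $|\Omega|$ by at most $4$, and lets us assume that $\Omega_1=\K\times[q]^M$ and $\Omega_2=[q]^M$.

Let $\Xi=[q]^{[M]\times\{0,1\}}$. For $\xi\in\Xi$ and $c\in\{0,1\}^M$, write $\xi_c=(\xi_{j,c_j})_{j\in[M]}$, and let $\bar c$ be the complement of $c$. The map
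\[
(\nu,\xi)\mapsto\big((\nu,\xi_{c(\nu)}),\ \xi_{\bar c(\nu)}\big)
\]
is a bijection from $\K\times\Xi$ to $\Omega_1\times\Omega_2$. It identifies $\Omega$ with $\K\times\Omega'$, where $\Omega'=\Omega_0\times\Xi\times\Omega_3\times\dots\times\Omega_r$.

For fixed $\nu$, write the $d$-th term of $F$, as a function on $\Omega'$, in the form
\[
f_d(\nu)=X_d^\nu\,Y_d^\nu\,E_d^\nu .
\]
Here $X_d^\nu$ comes from $A_{2,d}$ and depends on $\xi$ only through $\xi_{c(\nu)}$. The factor $Y_d^\nu$ comes from $A_{1,d}$ and depends on $\xi$ only through $\xi_{\bar c(\nu)}$. Finally, $E_d^\nu$ is the product of the other $r-2$ factors, each of which still ignores its own coordinate.

\paragraph{Transversal sums.} We claim that any transversal sum of the $f_d$, viewed as a function on $\Omega'$, can be preprocessed in time $\tO(s|\Omega'|/s')$ and then evaluated in time $\tO(s^{\eta/2})$. Omitting the subscripts $d(\mu)$ and $d(\mu')$, we have
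\begin{equation}\label{eq:aggregate}
\sum_\mu\gamma_\mu X^\mu Y^\mu E^\mu
=\Big(\sum_\mu\gamma_\mu X^\mu E^\mu\Big)\Big(\sum_{\mu'}Y^{\mu'}\Big)
-\sum_{\mu\ne\mu'}\gamma_\mu X^\mu Y^{\mu'}E^\mu .
\end{equation}
Each term of the three sums on the right has the form $ZE$. Here $E$ is $E^\mu$ or $1$, and $Z$ is $\gamma_\mu X^\mu$, $Y^{\mu'}$ or $\gamma_\mu X^\mu Y^{\mu'}$.

The function $Z$ ignores at least $M/4$ of the $2M$ entries of $\xi$. This is clear in the first two cases. In the third, consider a position $j$ at which $c(\mu)$ and $c(\mu')$ differ. Both $X^\mu$ and $Y^{\mu'}$ read $\xi_{j,c(\mu)_j}$, so neither reads the other entry at position $j$. There are at least $M/4$ such positions.

Split the entries of $\xi$ into $M/(4w)$ fixed groups of size $8w$. For each term, some group contains $w$ entries that $Z$ ignores. Choose such a set $J$ of $w$ entries. The number of possible sets $J$ is at most $2^{8w}M/(4w)=O(s^{\eta/5})$.

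Within each of the three sums, collect the terms with the same $J$. They form a cylinder sum of order $r-1$ on $\Omega'$. Indeed, the factor $Z$ ignores the coordinate $\xi_J\in[q]^w$, and the $r-2$ factors of $E$ ignore the coordinates in $\Omega_3,\dots,\Omega_r$. The other entries of $\xi$ join $\Omega_0$. The length is at most $K^2\le s'$, and the side is at least $q^w\ge(s')^{C'}$.

By induction, each of these $O(s^{\eta/5})$ cylinder sums has an $(s',\eta')$-structure. Listing their terms takes time $\tO(K^2)$, and $K^2\le|\Omega'|/s'$ because $C'\ge2$. Evaluating \eqref{eq:aggregate} then takes time $\tO(s^{\eta/5+\eta/4})$. This proves the claim.

\paragraph{The data structure.} Apply Lemma~\ref{lem:lines}. Preprocess the $K$ transversal sums $\Phi(\nu)$. Also preprocess the transversal sums that give $\Psi_{i,\lambda}$ at one point of each $(i,\lambda)$-line. There are $t\ell^tK/p=O(K/s^3)$ of these. The total time is $\tO(Ks|\Omega'|/s')=\tO(|\Omega|/s)$.

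Next, evaluate the sums of the second kind at every point of $\Omega'$, and add them up to obtain tables of all the $\Psi_{i,\lambda}$. This takes time $\tO(Ks^{-3}|\Omega'|s^{\eta/2})=\tO(|\Omega|/s)$.

A value of $F$ is now the sum of one value of a transversal sum and $t\ell=O(s^{\eta/2})$ table entries.
\end{proof}

\subsection{Sums of order two}\label{sec:two}
Proposition~\ref{prop:any} gives $C_2(\eta)=O(\eta^{-3})$. We now lower this to almost $\eta^{-1}$. This subsection is needed only for the last claim of Theorem~\ref{thm:main}.

Fix an integer $b\ge30$. In this subsection we put $p=3b$, $M=96b$ and $K=2^b$. We use sets $S_1,\dots,S_K\subseteq[M]$ of size $3b$, any two of which share fewer than $b$ elements; this is a design as in \cite{NW}. To obtain them, let each set pick one random element from each of $3b$ groups of size $32$. Two sets share $b$ or more elements with probability at most $2^{3b}32^{-b}=4^{-b}$, so a union bound applies.

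Let $\zeta$ be a primitive $p$-th root of unity. We allow matrix entries in $\mathbb Q(\zeta)$ and write $\langle\cdot,\cdot\rangle$ for the bilinear dot product. Put $Q=Kp^{2M-2}$.

\begin{lemma}\label{lem:step}
Consider a matrix product with $Kp^{M-1}n_1$ rows, $p^{M-1}n_2$ columns and length $D$ divisible by $4b^2$. We can form $Q$ \emph{private} products and at most $2^{-b/2}Q$ \emph{shared} products, each with $n_1$ rows, $n_2$ columns and length $D/4$, such that the following hold.
\begin{enumerate}
\item Each entry of the original product is a fixed linear combination of one private entry and $p^2$ shared entries.
\item Each entry of a new factor is a fixed linear combination of $O_b(1)$ entries of an original factor.
\end{enumerate}
\end{lemma}
\begin{proof}
Split $\Z_p$ into $Z=\{0,\dots,b-1\}$ and $\Lambda=\{b,\dots,3b-1\}$. Let $c_\nu\in\Z_p^M$ be the indicator vector of $S_\nu$. For $z\in\Lambda$, let $u_{\nu,z}$ be the indicator vector of the first $z$ elements of $S_\nu$. Then
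\begin{equation}\label{eq:design}
u_{\nu,z}\cdot c_\nu=z,\qquad u_{\mu,z}\cdot c_\nu\in Z\quad\text{for }\mu\ne\nu .
\end{equation}
These vectors play the role of a matching vector family \cite{DGY}. Number the $p^{M-1}$ cosets of $\Z_pc_\nu$ in $\Z_p^M$, and let $[i]_\nu$ be the number of the coset of $i$.

Index the rows by $[n_1]\times[K]\times[p^{M-1}]$ and the columns by $[n_2]\times[p^{M-1}]$. Cut each row vector $x$ and column vector $y$ into $4b^2$ equal pieces $x_{z,z'}$ and $y_{z,z'}$, with $z,z'\in\Lambda$. For $i,j\in\Z_p^M$, $I\in[n_1]$ and $J\in[n_2]$, define
\begin{align*}
U_I(i,j)&=\sum_{\mu\in[K]}\ \sum_{z,z'\in\Lambda}x_{z,z'}(I,\mu,[i]_\mu)\,\zeta^{\,u_{\mu,z}\cdot j-u_{\mu,z'}\cdot i},\\
V_J(i,j)&=\sum_{\mu\in[K]}\ \sum_{z,z'\in\Lambda}y_{z,z'}(J,[j]_\mu)\,\zeta^{-u_{\mu,z}\cdot j+u_{\mu,z'}\cdot i}.
\end{align*}
The shared product indexed by $(i,j)$ has entries $\langle U_I(i,j),V_J(i,j)\rangle$. We pad its length to $D/4$. There are $p^{2M}=9b^22^{-b}Q\le2^{-b/2}Q$ shared products.

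Now fix $\nu$ and representatives $i,j$ of two cosets of $\Z_pc_\nu$. There are $Q$ such choices. Take Fourier expansions in $\alpha,\beta\in\Z_p$:
\begin{align*}
U_I(i+\alpha c_\nu,j+\beta c_\nu)&=\sum_{z,z'\in\Z_p}\hat U_{z,z'}\,\zeta^{z\beta-z'\alpha},\\
V_J(i+\alpha c_\nu,j+\beta c_\nu)&=\sum_{z,z'\in\Z_p}\hat V_{z,z'}\,\zeta^{-z\beta+z'\alpha}.
\end{align*}
By \eqref{eq:design}, a term of $U_I$ with $\mu\ne\nu$ contributes only to coefficients with $z\in Z$, because its piece of $x$ does not depend on $\beta$. Likewise, a term of $V_J$ with $\mu\ne\nu$ contributes only to coefficients with $z'\in Z$. In both functions, the term $(\nu,z,z')$ contributes only to the coefficient $(z,z')\in\Lambda^2$, and the two phases are inverse to each other.

Hence $\hat U$ vanishes on $\Lambda\times Z$ and $\hat V$ vanishes on $Z\times\Lambda$. On $\Lambda^2$ we have $\langle\hat U_{z,z'},\hat V_{z,z'}\rangle=\langle x_{z,z'},y_{z,z'}\rangle$. Orthogonality of characters gives
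\begin{multline*}
\big\langle x(I,\nu,[i]_\nu),\,y(J,[j]_\nu)\big\rangle\\
=\frac1{p^2}\sum_{\alpha,\beta}\big\langle U_I(i+\alpha c_\nu,j+\beta c_\nu),V_J(i+\alpha c_\nu,j+\beta c_\nu)\big\rangle
-\sum_{z,z'\in Z}\langle\hat U_{z,z'},\hat V_{z,z'}\rangle .
\end{multline*}
As a function of $I$ and $J$, the last sum is a matrix product of length $b^2\cdot D/(4b^2)=D/4$. It is the private product for this choice of $\nu,i,j$.
\end{proof}

\begin{proposition}\label{prop:two}
There is $C=O(\eta^{-1}\log^2(2/\eta))$ such that every $n\times n$ matrix product of length at most $s$, with $n\ge s^C$, has an $(s,\eta)$-structure.
\end{proposition}
\begin{proof}
Let $g=\lceil\log_4s\rceil$ and $f=\lceil6(\log_2s)/b\rceil\le g$. Pad the length to $b^24^g$. Pad $n$ to a multiple of $(Kp^{M-1})^g=s^{O(b\log b)}$. We will choose $C$ so that this at most doubles $n$.

Apply Lemma~\ref{lem:step} recursively. Stop at any product that is reached by $f$ shared steps, and tabulate it by brute force. Stop all other branches at depth $g$. There the length is $b^2$, so an entry can be computed on demand in time $\tO(1)$. All numbers lie in $\Z[\zeta,1/p]$ and have $O_b(\log m)$ bits.

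\paragraph{Preprocessing.} The recursion creates $s^{O(b\log b)}$ products. Computing all their factors takes time $ns^{O(b\log b)}$. This is at most $n^2/s$ for a suitable $C=O(b\log b)$.

There are $O(2^g)=O(\sqrt s)$ sequences of at most $g$ steps, each private or shared. A private step preserves the total number of entries, and a shared step multiplies it by at most $2^{-b/2}$. For each sequence, the tabulated products therefore have $O(n^22^{-bf/2})=O(n^2/s^3)$ entries in total. Each entry costs $\tO(s)$, so tabulation takes time $\tO(n^2/s)$.

\paragraph{Queries.} Since $g/f\le b$, the number of entries that a query visits is at most
\[
(g+1)\sum_{i\le f}\binom gi p^{2i}\le(g+1)\Big(\frac{egp^2}{f}\Big)^{f}=\tO\big(s^{O((\log b)/b)}\big).
\]
It remains to choose $b=\Theta(\eta^{-1}\log(2/\eta))$.
\end{proof}

\section{Counting in dense hypergraphs}
In this section $W$ is a set of $n=O(m)$ vertices, and all boxes are subsets of $W^k$.

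\subsection{Counting in a box}
We first treat boxes whose long sides do not fit in one edge of the pattern.

\begin{lemma}\label{lem:large}
There is a constant $0<c_1\le1$ with the following property. Suppose that $S\subseteq[k]$ is contained in no edge of $H$, and that $|B_v|\ge N$ for all $v\in S$. Then the homomorphisms in $B$ can be counted in time $\tO(|B|/N^{c_1})$.
\end{lemma}
\begin{proof}
A flexible pattern has no isolated vertices, so $|S|\ge2$. Let $C=\max_{r<k}C_r(1/2)$ and $s=\lfloor N^{1/C}\rfloor$. If $s$ is bounded, brute force suffices. Otherwise pick $v\in S$ and cut $B_v$ into $\lceil|B_v|/s\rceil$ chunks of size at most $s$.

Let a point of $\Omega$ consist of a chunk and an assignment of all pattern vertices other than $v$. Then $|\Omega|\le2|B|/s$. Let $F$ count the choices for $v$ in the chunk that satisfy all edges through $v$. Each such edge misses a vertex of $S\setminus\{v\}$. Grouping the edges by that vertex shows that $F$ is a cylinder sum of order $|S|-1$, length at most $s$ and side at least $N$.

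Build an $(s,1/2)$-structure by Proposition~\ref{prop:any}. Sum $F$ over the points of $\Omega$ that satisfy the edges not containing $v$. This takes time $\tO(|B|/\sqrt s)$.
\end{proof}

The remaining boxes are the ones for which we need access to single entries.

\begin{lemma}\label{lem:thin}
Let $e$ be an edge of $H$, and suppose that $s\ge n^h/m$ and $s\ge\prod_{v\notin e}|B_v|$. Suppose also that $n\ge s^C$, where $C=C_h(\eta)$, or where $h=2$ and $C$ is as in Proposition~\ref{prop:two}. Then the homomorphisms in $B$ can be counted in time $\tO(ms^\eta)$.
\end{lemma}
\begin{proof}
For $x\in W^e$, let $F(x)$ count the points of $\prod_{v\notin e}B_v$ that, together with $x$, satisfy all edges other than $e$. Since $H$ is uniform, each of these edges misses a vertex of $e$. So $F$ is a cylinder sum of order $h$, length at most $s$ and side $n$.

Build an $(s,\eta)$-structure in time $\tO(n^h/s)=\tO(m)$. Sum $F(x)$ over the $x\in\prod_{v\in e}B_v$ that are orderings of an edge of $G$. There are at most $h!\,m$ of these.
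\end{proof}

\subsection{Sampling the boxes}
We now reduce estimation to listing in boxes of small volume. The reduction takes as advice an upper bound $\tau$ on the answer.

\begin{lemma}\label{lem:precision}
Let $X\subseteq W^k$ be unknown, and let $\tau\ge\max\{1,|X|\}$ be given. In time $\tO(n)$ we can choose $\tO(1)$ random boxes such that the following hold with probability at least $0.95$. Each box has volume $\tO(n^k/\tau)$ and contains $\tO(1)$ points of $X$. From these points, we can compute $|X|$ up to an additive error $\epsilon\tau$ in time $\tO(1)$.
\end{lemma}
\begin{proof}
Let $\epsilon_0=\epsilon/(3\cdot5^k)$ and $\kappa=C\epsilon_0^{-2}\log m$, for a large constant $C$. Draw independent uniform numbers $u_{j,x}\in(0,1]$ for $j\in[k]$ and $x\in W$. For a prefix $y=(x_1,\dots,x_j)$, let $d(y)$ be the number of points of $X$ that extend $y$, and put
\[
\tau(y)=\tau\kappa^{-j}u_{1,x_1}\cdots u_{j,x_j}.
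\]
If $j=k$, let $\hat d(y)=1$ when $y\in X$ and $\tau(y)\le1/\epsilon_0$, and let $\hat d(y)=0$ otherwise. If $j<k$, let
\[
\hat d(y)=\sum_{x:\ \hat d(yx)\ge\tau(yx)}\max\{\hat d(yx),\tau(y)/\kappa\}.
\]
The estimate is the value of $\hat d$ at the empty prefix.

\paragraph{Correctness.} We show that, with probability at least $0.99$, every prefix $y$ of length $j$ satisfies
\begin{equation}\label{eq:error}
|\hat d(y)-d(y)|\le5^{k-j}\epsilon_0\,\big(d(y)+\tau(y)\big).
\end{equation}
At the empty prefix, this gives an error of at most $\epsilon\tau$. For $j=k$, it holds by definition.

For $j<k$, let $\beta=5^{k-j-1}\epsilon_0$, so that $\epsilon_0\le\beta<1/3$. For $a\in\{1-3\beta,1+3\beta\}$, define
\[
Y_a(y)=\sum_{x:\ a\,d(yx)\ge\tau(yx)}\max\{a\,d(yx),\tau(y)/\kappa\}.
\]
Condition on the numbers $u_{i,x}$ with $i\le j$. The contributions of different $x$ are then independent and have means $a\,d(yx)$. Each one is constant or takes only the values $0$ and $\tau(y)/\kappa$. By Bernstein's inequality,
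\[
|Y_a(y)-a\,d(y)|\le\epsilon_0\big(a\,d(y)+\tau(y)\big)
\]
except with probability $2\exp(-\epsilon_0^2\kappa/3)$. Take a union bound over all $y$ and both values of $a$.

Suppose that \eqref{eq:error} holds for every $yx$. If $\hat d(yx)\ge\tau(yx)$, then
\[
\hat d(yx)\le\frac{1+\beta}{1-\beta}\,d(yx)\le(1+3\beta)\,d(yx).
\]
If $(1-3\beta)d(yx)\ge\tau(yx)$, then $\hat d(yx)\ge(1-2\beta)d(yx)$. Comparing the sums term by term gives
\[
Y_{1-3\beta}(y)\le\hat d(y)\le Y_{1+3\beta}(y).
\]
The error at $y$ is therefore at most $3\beta d(y)+\epsilon_0(2d(y)+\tau(y))\le5\beta(d(y)+\tau(y))$. This proves \eqref{eq:error}.

\paragraph{The boxes.} Let $\vartheta=\kappa^k/(\epsilon_0\tau)$. The function $\hat d$ is nonzero only on prefixes of points $x\in X$ with $\prod_ju_{j,x_j}\le\vartheta$, so it is enough to know these points.

For $l=(l_1,\dots,l_k)$, let $B(l)$ be the box with sides $\{x:2^{-l_j}<u_{j,x}\le2^{1-l_j}\}$. With probability at least $0.99$, only indices $1\le l_j\le O(\log m)$ occur. Choose all boxes in this range with $2^{-\sum_jl_j}\le\vartheta$. They contain every point that we need.

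A fixed point lies in $B(l)$ with probability $2^{-\sum_jl_j}$. So each chosen box has expected volume at most $\vartheta n^k$, and contains at most $\vartheta\tau=\tO(1)$ points of $X$ in expectation. Apply Markov's inequality to the sums of these quantities over the $O(\log^km)$ chosen boxes.
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $\tau\ge T\ge1$. Suppose that homomorphisms can be counted in time $\mathcal T\ge m$ in every box within the volume bound of Lemma~\ref{lem:precision}. Then the number of embeddings into $W$ can be estimated up to an additive error $\epsilon\tau$, with probability at least $0.9$, in time $\tO(\mathcal T)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:precision} to the set of embeddings into $W$. To list the embeddings in a box, color $W$ at random with $k$ colors and keep in $B_v$ only the vertices of color $v$ \cite{Color}. Every remaining homomorphism is an embedding, and each embedding remains with probability $k^{-k}$. So $O(\log m)$ colorings find all embeddings with high probability.

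For each coloring, repeatedly halve a side of the box and discard the halves with count zero. This uses $O(\log m)$ counting calls for each point listed, plus one initial call. We abort if a volume or the number of listed points exceeds the bound of Lemma~\ref{lem:precision}.
\end{proof}

\section{Counting in sparse hypergraphs}
Fix a parameter $1\le L\le\sqrt m$. Call a vertex of $G$ \emph{light} if its degree is at most $\theta=m^{1-1/h}/L$, and \emph{heavy} otherwise. There are at most $hm/\theta$ heavy vertices. Let $W$ consist of them, together with enough new isolated vertices to make
\[
n=|W|=\lceil hLm^{1/h}\rceil .
\]
For each $v\in[k]$, fix edge weights as in the definition of flexibility, and let $1+\sigma_v$ be the weighted degree of $v$. Put $\sigma=\min_v\sigma_v>0$.

\subsection{Copies with a light vertex}
\begin{lemma}\label{lem:light}
Given $\tau\ge T\ge1$, the number of embeddings that use a light vertex can be estimated up to an additive error $\epsilon\tau$, with probability at least $0.9$, in time $\tO(m+m^{k/h}L^{-\sigma}/\tau)$.
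\end{lemma}
\begin{proof}
Let $T_v$ count the embeddings in which $v$ is the smallest pattern vertex with a light image. We estimate each $T_v$ separately. Let $x_e$ be the weights for $v$. Summing the weighted degrees gives $\sum_ex_e=(k+\sigma_v)/h$.

Write a map $[k]\to V(G)$ as a string of $O(\log m)$ bits, with the image of $v$ first. For a prefix $y$, let $R_e(y)$ be the number of bijections from $e$ to an edge of $G$ that agree with $y$. After sorting, we can compute it by binary search. Put
\[
\Psi(y)=\prod_{e:\ x_e>0}R_e(y)^{x_e}.
\]
Suppose that the next bit belongs to the image of $u\ne v$. Then $R_e(y0)+R_e(y1)=R_e(y)$ for $e\ni u$, and the other $R_e$ do not change. The weights at $u$ sum to $1$, so H\"older's inequality gives $\Psi(y0)+\Psi(y1)\le\Psi(y)$.

Let $Z_v=\sum_{a\text{ light}}\Psi(a)$. If $Z_v=0$, then $T_v=0$. Otherwise, a trial starts at the light vertex $a$ with probability $\Psi(a)/Z_v$. It repeatedly extends $y$ by the bit $i$ with probability $\Psi(yi)/\Psi(y)$, and fails with the remaining probability. We have $\Psi=1$ on every embedding. So each embedding counted by $T_v$ is reached with probability exactly $1/Z_v$.

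Run $\lceil C\epsilon^{-2}Z_v/\tau\rceil$ trials, and return $Z_v$ times the fraction that reach such an embedding. This estimate has mean $T_v$ and variance at most $\epsilon^2\tau^2/C$. For a large constant $C$, Chebyshev's inequality gives the claimed accuracy for the sum over $v$.

Each trial takes time $\tO(1)$. Since $\sum_{a\text{ light}}\deg(a)^{1+\sigma_v}\le hm\theta^{\sigma_v}$, we have
\[
Z_v\le\sum_{a\text{ light}}\big(h!\deg(a)\big)^{1+\sigma_v}(h!\,m)^{(k+\sigma_v)/h-1-\sigma_v}
=O\big(m^{k/h}L^{-\sigma_v}\big).\qedhere
\]
\end{proof}

\subsection{Counting all copies}
\begin{lemma}\label{lem:advice}
Suppose that $\tau\ge T\ge m^{k/h-1-\delta}$. Given $\tau$, we can estimate $T$ up to an additive error $\epsilon\tau$, with probability at least $0.8$, within each of the time bounds of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
Add the estimates of Lemmas~\ref{lem:heavy} and~\ref{lem:light}, each computed with $\epsilon/2$. The light part takes time $\tO(m+m^{1+\delta}L^{-\sigma})$. For the heavy part, we must count in boxes of volume
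\[
\tO(n^k/\tau)=\tO(m^{1+\delta}L^k).
\]
Given such a box and a threshold $N$, let $S=\{v:|B_v|\ge N\}$. We choose $L$ and $N$ according to the size of $\delta$.

\paragraph{Small $\delta$.} Let $L=m^{\delta/\sigma}$ and $N=(m^\delta L^k)^{1/c_1}$. The light part takes time $\tO(m)$. If $S$ lies in no edge of $H$, then Lemma~\ref{lem:large} also takes time $\tO(m)$.

Otherwise $S\subseteq e$ for an edge $e$. Put $s=\lceil\max\{N^k,n^h/m\}\rceil=m^{\Theta(\delta)}$. Then $s$ satisfies the first two conditions of Lemma~\ref{lem:thin}, and
\[
n\ge m^{1/h}=s^{\Omega(1/\delta)}.
\]
For sufficiently small $\delta$, the lemma therefore applies with $\eta=O(\delta^{1/e_h})$. When $h=2$, it also applies with $\eta=O(\delta\log^2(1/\delta))$. The time is $\tO(m^{1+O(\delta\eta)})$. Since $e_h<2^{h+1}$, we obtain
\[
\gamma=O\big(\delta^{1+2^{-h-1}}\big),\qquad\text{and}\qquad\gamma=O\big(\delta^2\log^2(1/\delta)\big)\ \text{ when }h=2 .
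\]
Fix $0<\delta_0\le1/2$ so that, for all $\delta\le\delta_0$, this argument is valid and gives $\gamma\le\delta/2$.

\paragraph{Large $\delta$.} Let $\delta>\delta_0$. Put $N=m^{\delta_0/(4k)}$ and $L=N^{c_1/(2k)}$. The light part takes time $\tO(m+m^{1+\delta}/L^\sigma)$. If $S$ lies in no edge, then Lemma~\ref{lem:large} takes time $\tO(m^{1+\delta}/N^{c_1/2})$. Otherwise the box has volume at most $n^hN^k=O(m^{1+\delta_0/2})$, and we use brute force.

In every case, the exponent is below $1+\delta$ by a positive constant that depends only on $H$. As $\delta\le k$, this gives $\gamma=(1-c)\delta$ for some $c>0$. After we increase $C$, the other bounds of the theorem also hold in this range.
\end{proof}

\subsection{Removing advice}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $\tau=(hm)^k\ge T$. Let $\hat T$ be the median of $O(\log m)$ runs of Lemma~\ref{lem:advice} with accuracy $\epsilon/8$. If $\hat T\ge\tau/4$, return $\hat T$. Otherwise halve $\tau$ and repeat. Abort if $\tau$ falls below $m^{k/h-1-\delta}$ or if a run exceeds its time bound. There are $O(\log m)$ rounds, so the time is as claimed.

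With probability $1-o(1)$, every round with $\tau\ge T$ satisfies $|\hat T-T|\le\epsilon\tau/8$. If such a round does not return, then $T<3\tau/8$, so the next value of $\tau$ is still at least $T$. In particular, the algorithm does not abort. When it returns, we have $T\ge\tau/8$, and hence $|\hat T-T|\le\epsilon T$. Dividing by the number of automorphisms of $H$ gives the number of copies.
\end{proof}

\subsection{Optimality}
The following is the usual hidden-edge argument (compare \cite{ELRS,ER}).

\begin{proposition}
Let $H=K_k^{(h)}$ with $k>h$. Computing a $(1\pm1/4)$-approximation of the number of copies takes time $\Omega(m)$, even on inputs with $\Theta(m^{k/h-1})$ copies.
\end{proposition}
\begin{proof}
Take the complete $k$-partite $h$-uniform hypergraph with parts of size $N$. Delete all but one of the edges across the first $h$ parts. Add $N^h$ disjoint edges on new vertices. Then $m=\Theta(N^h)$. A clique has one vertex in each part, so there are exactly $N^{k-h}$ copies of $H$.

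Replacing a random one of the added edges by a deleted edge doubles the count. An algorithm that reads $o(m)$ entries of the list sees the replacement with probability $o(1)$.
\end{proof}

Thus, for cliques of every size and uniformity, the optimal exponent at a factor $m^\delta$ below the sampling threshold lies between $1$ and $1+o(\delta)$.

\end{document}
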